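\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conv}[thm]{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sY}{\mathscr{Y}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Grothendieck--Serre for homotopy types}
\author{Claude}
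\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius and Fedorov remarked that a description of torsors by abelian cohomological invariants would reduce the Grothendieck--Serre conjecture to Gersten injectivity. We carry this out for continuous and holomorphic principal bundles on smooth complex varieties. For any connected structure group, Zariski local triviality is detected by a finite sequence of cohomology classes that have no indeterminacy. This answers the topological and holomorphic forms of Serre's question on splitting fields of coprime degrees. It also shows that a simply connected smooth projective variety with a decomposition of the diagonal is covered by Zariski opens that are contractible inside it. We then prove injectivity and purity for sections of fibrations with $\pi$-finite fibers, and we show that a rationally connected fibration with finite structure group and a rational section has continuous sections Zariski locally.
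\end{abstract}

\maketitle
\tableofcontents

\section{An abelian approach to the Grothendieck--Serre principle}

The starting point of this article is the following conjecture from 1958.

\begin{conj}[Grothendieck--Serre]\label{conj:GS}
A generically trivial torsor under a reductive group over a regular local ring is trivial.
\end{conj}

\v{C}esnavi\v{c}ius and Fedorov \cite[Section 1]{CF} view this as a nonabelian form of Gersten injectivity. They raise the hope that torsors can be described by abelian cohomological invariants, so that the conjecture would follow from its abelian counterpart, and they judge such a description to be out of reach. The model is the theory of quadratic forms, where the Milnor conjecture provides a sequence of invariants, each defined once the previous ones vanish.

We show that such a sequence exists in topology for every connected structure group. Let $S$ be a smooth complex variety of dimension $d\ge 1$, let $R$ be its local ring at a closed point $x$, and let $K$ be its function field. For a space $Y$, we set
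\[
[R,Y]:=\varinjlim_{U\ni x}\,[U(\bC),Y]\qquad\text{and}\qquad [K,Y]:=\varinjlim_{U\neq\emptyset}\,[U(\bC),Y],
\]
where $U\subset S$ is Zariski open, and we define singular cohomology groups $H^n(R,-)$ and $H^n(K,-)$ in the same way. For $Y=BG$, these sets classify continuous principal $G$-bundles. When $G$ is a complex Lie group, they also classify holomorphic ones, by Grauert's theorem \cite{Gra58} applied to affine $U$.

\begin{thm}[Theorem \ref{thm:invariants}]\label{thm:A}
Let $Y$ be a simply connected space and let $A$ be $R$ or $K$. There are a filtration
\[
[A,Y]=I^2(A,Y)\supset I^3(A,Y)\supset\dots\supset I^{d+1}(A,Y)=\{*\}
\]
and maps $e_n\colon I^n(A,Y)\to H^n(A,\pi_n(Y))$ with $e_n^{-1}(0)=I^{n+1}(A,Y)$. They are compatible with $R\to K$ and with finite extensions of $K$.
\end{thm}

Obstruction theory gives such maps with values in \emph{quotients} of $H^n(A,\pi_n(Y))$, for which neither Gersten injectivity nor transfers are available a priori. The content of the theorem is that no quotient is needed. As a consequence, a bundle that becomes trivial over finite extensions of $K$ of coprime degrees is trivial over $R$ (Corollary \ref{cor:Serre}). For algebraic torsors, the corresponding statement over $K$ is a question of Serre \cite[Section 2.4]{Ser95}. A second consequence concerns varieties that are close to being rational.

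\begin{thm}[Theorem \ref{thm:diagonal}]\label{thm:B}
Let $X$ be a simply connected, smooth, projective complex variety with universally trivial $\CH_0$. Every point of $X$ has a Zariski neighborhood $U$ for which $U(\bC)\hookrightarrow X(\bC)$ is null-homotopic. In particular, every topological fiber bundle on $X(\bC)$ is Zariski locally trivial.
\end{thm}

The null-homotopy need not come from a family of rational curves. Indeed, the theorem applies to the sevenfold of \cite[Theorem 1.6]{Stab}, which has unirational parametrizations of coprime degrees but is not $\bA^1$-connected.

Our last result concerns the existence of sections, where no base point is given. A space is \emph{$\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite.

\begin{thm}[Theorem \ref{thm:finite} and Corollary \ref{cor:RC}]\label{thm:C}
Let $X\to S$ be a proper morphism with a rational section.
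\begin{enumerate}[label={\upshape(\alph*)}]
\item Every fibration over $S(\bC)$ with $\pi$-finite fibers that receives a fiberwise map from $X(\bC)$ has a continuous section over a Zariski neighborhood of $x$.
\item Suppose that $X=(\widetilde S\times F)/\Gamma$, where $\widetilde S\to S$ is a torsor under a finite group $\Gamma$ and $F$ is a smooth, projective, rationally connected $\Gamma$-variety. Then $X(\bC)\to S(\bC)$ itself has a continuous section over a Zariski neighborhood of $x$.
\end{enumerate}
\end{thm}

These results fall short of the algebraic problem: we prove no new case of Conjecture \ref{conj:GS}, and the $e_n$ do not detect algebraic triviality (Example \ref{eg:G2}). For comparison, the main known cases of the conjecture are as follows.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Rings containing a field were treated by Fedorov--Panin \cite{FP15} and Panin \cite{Pan20}.
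\item For unramified rings of mixed characteristic, quasi-split groups were treated in \cite{Ces22}, totally isotropic groups in \cite{CF}, and all reductive groups by Liu \cite{Liu26}.
\item For ramified rings, recent progress covers special orthogonal groups when $2$ is invertible \cite{Tur26} and quasi-split groups in dimension two \cite{Guo26}.
\end{enumerate}

Our arguments rest on two ideas.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The norm residue theorem implies that the groups $H^i(K,\bZ)$ are torsion free, as shown by Colliot-Th\'el\`ene and Voisin \cite[th\'eor\`eme 3.1]{CTV12} following an argument of Bloch. In \S\ref{sec:invariants}, we draw an unstable conclusion from the same input: after one suspension, every class in $H^i(K,\bZ)$ is pulled back from a sphere. This kills the indeterminacy in obstruction theory.
\item In \S\ref{sec:sections}, we run the geometric approach to Conjecture \ref{conj:GS} one Postnikov stage at a time. At each stage, we move the polar part of an abelian class to the relative affine line and show that subtracting it does not change the generic homotopy class of the section. The geometry, recalled in \S\ref{sec:line}, is due to Quillen, Gabber, Ojanguren, and Panin. It is known to imply, by itself, that $[R,Y]\to[K,Y]$ has trivial kernel; see \cite{CTHK97} and \cite[Section 6]{Mor05}.
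\end{enumerate}

\begin{conv}\label{conv}
We keep $S$, $d$, $x$, $R$, and $K$ as above. Varieties are irreducible, and we identify them with their spaces of complex points. To \emph{shrink} $S$ is to replace it by a Zariski neighborhood of $x$. A smooth affine variety of dimension $d$ has the homotopy type of a finite complex of dimension $\le d$. All spaces, including topological groups, are assumed to have the homotopy type of CW complexes. For a unit $u$ on a variety $V$, we let $(u)\in H^1(V,\bZ)$ be the pullback of the generator of $H^1(\bC^\times,\bZ)$.

For a fibration $\sF\to B$ and a map $T\to B$, we write $\Sec(T,\sF)$ for the set of vertical homotopy classes of sections over $T$. For $B=S$, we define $\Sec(R,\sF)$ and $\Sec(K,\sF)$ as direct limits. We write $\sF_n$ for the fiberwise $n$-th Postnikov truncation, and $Y_n$ for the $n$-th truncation of a space $Y$. When the fibers are simply connected and $M$ is the local system of their $n$-th homotopy groups, we use the following standard facts, all natural in $T$; see \cite{Rob72} and \cite[Chapter VI]{GJ99}.
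\begin{enumerate}[label={\upshape(P\arabic*)}]
\item\label{P1} For a section $s$ of $\sF_{n-1}$ over $B$, there is a cocycle $z\in C^{n+1}(B,M)$ with the following property. The homotopy classes of lifts of $s|_T$ to $\sF_n$ correspond to the cochains $c\in C^n(T,M)$ with $dc=z$, taken modulo coboundaries.
\item\label{P2} Adding cocycles to such $c$ gives an action of $H^n(T,M)$ on $\Sec(T,\sF_n)$. Its orbits are the nonempty fibers of $\Sec(T,\sF_n)\to\Sec(T,\sF_{n-1})$.
\item\label{P3} For a pointed, simply connected $Y$, there is an exact sequence of groups
\[
H^{n-1}(T,\pi_n(Y))\to[T,\Omega Y_n]\to[T,\Omega Y_{n-1}]\xrightarrow{\ \delta\ }H^n(T,\pi_n(Y)),
\]
and the image of $\delta$ is the stabilizer of the trivial class $*\in[T,Y_n]$.
\item\label{P4} If $T$ is equivalent to a complex of dimension $\le d$, then $\Sec(T,\sF)\to\Sec(T,\sF_d)$ is bijective.
\end{enumerate}
\end{conv}

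\section{Passing to the relative affine line}\label{sec:line}

This section collects the geometric inputs. They apply to objects that come from a finite group, in the following sense. A \emph{level} on $S$ is a torsor $\widetilde S\to S$ under a finite group $\Gamma$. By the Riemann existence theorem, this is the same as a map $S\to B\Gamma$. A fibration, section, or local system on $S$ is \emph{of finite level} if it is pulled back from $B\Gamma$ for some level. To \emph{raise the level} is to shrink $S$ and then factor $S\to B\Gamma$ through the map $B\Gamma'\to B\Gamma$ induced by a homomorphism of finite groups.

We begin with a standard construction; compare with \cite[Section 2]{CF}.

\begin{lemma}\label{lem:curve}
Fix a level $\widetilde S\to S$ and a closed $D\subsetneq S$. There are an open $U\subset S$ containing $x$, a smooth relative curve $p\colon C\to U$ with a section $\Delta$, a smooth map $q\colon C\to S$, and an \'etale $U$-map $f\colon C\to\bA^1_U$ such that, with $\sY:=q^{-1}(D)$ and $W:=\sY\cup\Delta(U)$,
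\begin{enumerate}[label={\upshape(\roman*)}]
\item $q\circ\Delta$ is the inclusion of $U$, and $f\circ\Delta$ is the section $\{t=0\}$;
\item $f$ embeds $W$ as a closed subscheme of $\bA^1_U$ disjoint from $\{t=1\}$, and $f^{-1}(f(W))=W$;
\item there is an isomorphism of torsors $q^*\widetilde S\cong p^*\widetilde S$ that is the identity along $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gabber's presentation theorem \cite[Theorem 3.1.1]{CTHK97}, after shrinking $S$ there is a smooth map $S\to B$ of relative dimension $1$ for which $D$ is $B$-finite. The $R$-curve $S\times_B\Spec R$ has the diagonal section, and the preimage of $D$ in it is $R$-finite. Let $C$ be the finite \'etale cover of this curve that parametrizes isomorphisms between the two pullbacks of $\widetilde S$. The identity isomorphism lifts the diagonal to a section $\Delta$ of $C$. Then (iii) holds and $W$ is $R$-finite.

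The closed fiber of $W$ consists of finitely many points on a smooth complex curve. We replace $C$ by an affine open containing these points, which then contains $W$. We choose a function $t$ on $C$ that has nonzero differential along the fiber at each of these points, takes distinct values different from $1$ at them, and vanishes at $\Delta(x)$. After subtracting $p^*\Delta^*t$, we may assume that $\Delta^*t=0$.

The resulting map $f\colon C\to\bA^1_R$ is \'etale along $W$ and is a closed immersion on the closed fiber of $W$. By the Nakayama lemma, it is a closed immersion on $W$. The image misses $\{t=1\}$ because it does so on the closed fiber. We shrink $C$ around $W$ to make $f$ \'etale. Then $W$ is open and closed in $f^{-1}(f(W))$, and we remove from $C$ the rest of this preimage. It remains to spread out from $\Spec R$ to some $U$.
\end{proof}

In this setting, we use $f$ to regard $\sY$ as a closed subset of $\bA^1_U$. We use (iii) to identify the pullbacks along $p$ and along $q$ of any object over $B\Gamma$.

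\begin{lemma}\label{lem:patch}
Keep the setting of Lemma \ref{lem:curve}.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For a bounded complex $M$ of $\Gamma$-modules, the map $f^*\colon H^j_{\sY}(\bA^1_U,M)\to H^j_{\sY}(C,M)$ is bijective, and the map $H^j_{\sY}(\bA^1_U,M)\to H^j(\bA^1_U,M)$ is zero.
\item Let $\sF$ be a fibration over an open $V\subset U$. If $\tau\in\Sec(C_V,\sF)$ and $\tau'\in\Sec(\bA^1_V\setminus\sY,\sF)$ agree in $\Sec(C_V\setminus\sY,\sF)$, then
\[
\Delta^*\tau=\tau'|_{\{t=1\}}\quad\text{in}\quad\Sec(V,\sF).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the analytic topology, $f$ is a local homeomorphism with a section over the closed subset $f(W)$. By paracompactness, this extends to a continuous section $g\colon N\to C$ over an analytic open neighborhood $N$ of $f(W)$. The map $g$ is an open embedding, so the bijectivity in (a) is excision. The vanishing in (a) holds because restriction to $\{t=1\}$ identifies $H^j(\bA^1_U,M)$ with $H^j(U,M)$, and $\sY$ misses $\{t=1\}$.

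For (b), the analytic opens $N_V$ and $\bA^1_V\setminus\sY$ cover $\bA^1_V$, and the sections $g^*\tau$ and $\tau'$ are homotopic on their intersection. The double mapping cylinder of this cover is equivalent to $\bA^1_V$, so some class in $\Sec(\bA^1_V,\sF)$ restricts to both. Its restrictions to $\{t=0\}$ and $\{t=1\}$ agree, and these are $\Delta^*\tau$ and $\tau'|_{\{t=1\}}$.
\end{proof}

Part (a) gives the form of Gersten injectivity that we need, a variant of the Bloch--Ogus theorem \cite{BO74}.

\begin{lemma}\label{lem:Gersten}
For any level and any bounded complex $M$ of $\Gamma$-modules, $H^j(R,M)\to H^j(K,M)$ is injective.
\end{lemma}

\begin{proof}
After shrinking, a class $a$ in the kernel is defined on $S$ and vanishes away from a closed $D\subsetneq S$. In the setting of Lemma \ref{lem:curve}, the class $q^*a$ lifts to $H^j_{\sY}(C,M)$, so it vanishes by Lemma \ref{lem:patch}~(a). Thus $a|_U=\Delta^*q^*a=0$.
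\end{proof}

We will also need to know that torsion objects are of finite level.

\begin{lemma}\label{lem:level}
\begin{enumerate}[label={\upshape(\alph*)}]
\item Fix a level and a bounded complex $M$ of $\Gamma$-modules with torsion cohomology groups. Every class in $H^j(R,M)$ comes from $H^j(\Gamma,M)$ after raising the level. Every class in $H^j(\Gamma,M)$ that vanishes in $H^j(R,M)$ vanishes after raising the level.
\item A fibration over $S$ with $\pi$-finite fibers is of finite level after shrinking $S$. The same holds for a pair consisting of such a fibration and a section.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we first shrink $S$ so that the class is defined on $S$, respectively vanishes on $S$. By \cite[expos\'e XI, sections 3--4]{SGA4}, we may shrink further to make $S$ an Artin neighborhood. Then $S$ is aspherical, and its fundamental group $\pi$ is an iterated extension of finitely generated free groups. Such a group is good \cite[Chapter I, Section 2.6]{Ser97}, which means that
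\[
\varinjlim_N H^j(\pi/N,M)\xrightarrow{\ \sim\ }H^j(S,M)
\]
for finite $M$, where $N$ runs over the normal subgroups of finite index in $\pi$ that lie in $\ker(\pi\to\Gamma)$. Both sides commute with filtered direct limits, and a torsion $\Gamma$-module is a union of finite ones. Hence the isomorphism holds for torsion modules and, by d\'evissage, for our complex $M$. This proves (a).

In (b), the object is classified by a map to the classifying space $B$ of the self-equivalences of the fiber, pointed ones if a section is given. This $B$ is connected and $\pi$-finite, and we need to factor $S\to B$ through a level. The composite $S\to B\pi_1(B)$ is a level, and the fibration $B\to B\pi_1(B)$ has simply connected fibers. Suppose that $S\to B_{n-1}$ factors through $B\Gamma$. The obstruction to lifting $B\Gamma\to B_{n-1}$ to $B_n$ vanishes on $S$, so by (a) it vanishes after raising the level. The pullback to $S$ of a lift differs from the given map $S\to B_n$ by a class in $H^n(S,\pi_n(B))$. By (a) again, this class comes from $B\Gamma$ after raising the level, and we use it to correct the lift. The induction stops because $B=B_n$ for large $n$.
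\end{proof}

\section{Abelian invariants via the norm residue theorem}\label{sec:invariants}

Our goal is to show that the map $\delta$ of \ref{P3} vanishes over $K$. The arithmetic input is the following lemma, which goes back to \cite[th\'eor\`eme 3.1]{CTV12}. A \emph{symbol} is a class $(u_1)\cup\dots\cup(u_i)$ with $u_1,\dots,u_i\in K^\times$.

\begin{lemma}\label{lem:BK}
For $i,m\ge1$, the group $H^i(K,\bZ)/m$ is generated by symbols. For every abelian group $M$, we have $H^i(K,M)\cong H^i(K,\bZ)\otimes M$.
\end{lemma}

\begin{proof}
By Artin's comparison theorem, $H^i(K,\bZ/m)$ is the Galois cohomology of $K$. By the norm residue theorem \cite{Voe11}, it is generated by the reductions of symbols. Thus the injection $H^i(K,\bZ)/m\to H^i(K,\bZ/m)$ is bijective, which gives the first claim. The Bockstein sequence then shows that $H^{i+1}(K,\bZ)$ has no $m$-torsion for any $m$. The second claim follows from the universal coefficient sequence for finite complexes, whose term $\operatorname{Tor}(H^{i+1}(-,\bZ),M)$ vanishes in the direct limit.
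\end{proof}

\begin{prop}\label{prop:sphere}
For $i\ge1$, every class in $H^i(K,\bZ)$ is the pullback of the generator of $H^i(\Omega S^{i+1},\bZ)$ along some element of $[K,\Omega S^{i+1}]$.
\end{prop}

\begin{proof}
Set $Q:=\Omega S^{i+1}$. The generator is the loop map $Q\to Q_i=K(\bZ,i)$, so pulling it back gives a group homomorphism $[K,Q]\to H^i(K,\bZ)$. The image contains every symbol, as one sees from the composite
\[
V\xrightarrow{(u_1,\dots,u_i)}(\bC^\times)^i\simeq(S^1)^i\longrightarrow S^i\longrightarrow\Omega S^{i+1},
\]
where $V\subset S$ is an open on which the $u_j$ are units. By Lemma \ref{lem:BK}, it suffices to show that the image also contains $mH^i(K,\bZ)$ for some $m\ge1$.

The rational Hurewicz map of a connected loop space is injective \cite[Appendix]{MM65}. Since $Q$ is of finite type, it follows that each $k$-invariant $k_j\in H^{j+2}(Q_j,\pi_{j+1}(Q))$ has finite order, say $m_j$. The $k_j$ are loop maps, so we have exact sequences of groups
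\[
[K,Q_{j+1}]\to[K,Q_j]\xrightarrow{\ k_j\ }H^{j+2}(K,\pi_{j+1}(Q)).
\]
Hence the $m_j$-th power of any element of $[K,Q_j]$ lifts to $[K,Q_{j+1}]$. Since $[K,Q]=[K,Q_j]$ for $j\ge d$, we may take $m:=\prod_{i\le j<d}m_j$.
\end{proof}

\begin{prop}\label{prop:free}
Let $Y$ be a pointed, simply connected space and let $n\ge2$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $[K,\Omega Y]\to[K,\Omega Y_n]$ is surjective.
\item For $A=R$ or $A=K$, the trivial class in $[A,Y_n]$ has trivial stabilizer in $H^n(A,\pi_n(Y))$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a) by induction on $n$, starting from the contractible $Y_1$. By \ref{P3}, it suffices to lift the images of a set of generators of $H^{n-1}(K,\pi_n(Y))$. By Lemma \ref{lem:BK}, we may use the generators $c\otimes\alpha$ with $c\in H^{n-1}(K,\bZ)$ and $\alpha\colon S^n\to Y$. Proposition \ref{prop:sphere} represents $c$ by a map $V\to\Omega S^n$ for some open $V\subset S$. The composite $S^n\to Y\to Y_n$ factors through the map $S^n\to K(\pi_n(Y),n)$ determined by $\alpha$. Therefore
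\[
V\longrightarrow\Omega S^n\xrightarrow{\ \Omega\alpha\ }\Omega Y
\]
is a lift of the image of $c\otimes\alpha$.

By (a), the map $[K,\Omega Y_n]\to[K,\Omega Y_{n-1}]$ is surjective. Thus $\delta$ vanishes over $K$, which proves (b) for $K$. The stabilizer over $R$ maps to the one over $K$, and this map is injective by Lemma \ref{lem:Gersten}.
\end{proof}

We can now define the invariants.

\begin{thm}\label{thm:invariants}
Let $Y$ be simply connected, let $A$ be $R$ or $K$, and let $I^n(A,Y)\subset[A,Y]$ be the set of classes that become trivial in $[A,Y_{n-1}]$. Then $I^2(A,Y)=[A,Y]$ and $I^{d+1}(A,Y)=\{*\}$. There are maps
\[
e_n\colon I^n(A,Y)\to H^n(A,\pi_n(Y))\qquad\text{with}\qquad e_n^{-1}(0)=I^{n+1}(A,Y)
\]
that are compatible with $R\to K$ and with finite extensions of $K$. A class in $[R,Y]$ lies in $I^n(R,Y)$ if and only if its image in $[K,Y]$ lies in $I^n(K,Y)$.
\end{thm}

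\begin{proof}
The two extreme terms are as claimed because $Y_1$ is contractible and by \ref{P4}. By \ref{P2}, the image in $[A,Y_n]$ of a class $\varphi\in I^n(A,Y)$ is $a\cdot *$ for some $a\in H^n(A,\pi_n(Y))$. By Proposition \ref{prop:free}~(b), this $a$ is unique, and we set $e_n(\varphi):=a$. Uniqueness gives both the compatibilities and the description of $e_n^{-1}(0)$. The last assertion follows from Lemma \ref{lem:Gersten} by induction on $n$.
\end{proof}

\begin{cor}\label{cor:Serre}
Let $Y$ be a connected space and let $L_1,\dots,L_r$ be finite extensions of $K$ whose degrees have greatest common divisor $1$. A class in $[R,Y]$ or $[K,Y]$ that becomes trivial in every $[L_i,Y]$ is trivial. In particular, this holds for continuous principal bundles under any topological group and for holomorphic principal bundles under any complex Lie group.
\end{cor}

\begin{proof}
Represent the class by a map $\varphi\colon U\to Y$. Choose a dense open $V\subset U$ over which each $L_i$ spreads out to a connected finite \'etale cover $V_i\to V$ on which $\varphi$ is null-homotopic. The kernel of $\pi_1(V)\to\pi_1(Y)$ contains subgroups of coprime indices, so it is all of $\pi_1(V)$. Since $\pi_1(V)\to\pi_1(U)$ is surjective, $\varphi$ lifts to the universal cover of $Y$, and the lift is still null-homotopic on each $V_i$. Thus we may assume that $Y$ is simply connected.

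Suppose that $\varphi\in I^n(K,Y)$. Then $e_n(\varphi)$ vanishes over each $L_i$, so by the transfer it is killed by each $[L_i:K]$. Hence $e_n(\varphi)=0$ and $\varphi\in I^{n+1}(K,Y)$. By induction, $\varphi$ is trivial over $K$. If it is defined over $R$, then it is trivial over $R$ by the last assertion of Theorem \ref{thm:invariants}.
\end{proof}

We turn to Theorem \ref{thm:B}. For a smooth, projective variety $X$ and an abelian group $M$, let $H^n_{\mathrm{nr}}(X,M)\subset H^n(\bC(X),M)$ be the subgroup of classes that extend to a neighborhood of each closed point. If $\CH_0(X)$ is universally trivial, that is, if $X$ has an integral Chow decomposition of the diagonal, then
\begin{equation}\label{eqn:nr}
H^n_{\mathrm{nr}}(X,M)=0\qquad\text{for all } n>0\text{ and all } M.
\end{equation}
For $M=\bZ/m$, this is \cite[Theorem 2.11]{Mer08}, and for $M=\bZ$ it is \cite[proposition 3.3]{CTV12}. The general case follows because an unramified class is represented on a finite open cover, so it comes from an unramified class with coefficients in a finitely generated subgroup of $M$.

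\begin{thm}\label{thm:diagonal}
Let $X$ be a smooth, projective variety that satisfies \eqref{eqn:nr}, for instance, one with universally trivial $\CH_0$. Every continuous map $\varphi$ from $X$ to a simply connected space $Y$ is null-homotopic Zariski locally on $X$. If $X$ is simply connected, then this applies to the identity map of $X$.
\end{thm}

\begin{proof}
Suppose that $\varphi\in I^n(\bC(X),Y)$. By Theorem \ref{thm:invariants}, we then have $\varphi\in I^n(\mathscr O_{X,x},Y)$ for every closed point $x$, and $e_n(\varphi)$ extends to a neighborhood of $x$. Thus $e_n(\varphi)$ is unramified, so it vanishes by \eqref{eqn:nr}. By induction, $\varphi$ is trivial over $\bC(X)$, and hence over each $\mathscr O_{X,x}$.
\end{proof}

\begin{eg}\label{eg:G2}
The octonion algebra with parameters $u_1,u_2,u_3$ defines a $G_2$-torsor over the torus with coordinates $u_1,u_2,u_3$. This torsor has no rational section because the norm form is anisotropic over $\bC(u_1,u_2,u_3)$. It is nevertheless topologically trivial because $BG_2$ is $3$-connected. Thus the $e_n$ do not detect the triviality of algebraic torsors.
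\end{eg}

\section{Extending sections across a closed subset of codimension $\ge2$}\label{sec:sections}

A section defined away from a closed subset of codimension $\ge 2$ need not extend, even up to homotopy. We now show that under a finiteness assumption its \emph{generic} homotopy class does extend. Both parts of Theorem \ref{thm:C} come from the following proposition.

\begin{prop}\label{prop:purity}
Fix a level, let $\sE\to B\Gamma$ be a fibration whose fiber $F$ is simply connected with finitely generated homotopy groups, and let $\sF$ be its pullback to $S$. Let $Z\subset S$ be closed of codimension $\ge2$ and let $\sigma\in\Sec(S\setminus Z,\sF)$. Suppose that there is a finite extension $L/K$ over which $\widetilde S$ is trivial and $\sigma$ becomes the trivial class in $[L,F]$. Then the image of $\sigma$ in $\Sec(K,\sF)$ comes from $\Sec(R,\sF)$.
\end{prop}

\begin{proof}
The assumption persists when we raise the level, at the cost of enlarging $L$. Let $\sigma_n$ be the section of $\sF_n$ induced by $\sigma$. We show by induction on $n$ that, after raising the level,
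\begin{equation}\label{eqn:induct}
\text{there is a section $s_n$ of $\sE_n$ over $B\Gamma$ with $s_n=\sigma_n$ in $\Sec(K,\sF_n)$.}
\end{equation}
This is clear for $n=1$, and by \ref{P4} the case $n=d$ gives the proposition. Assume it for $n-1$. Let $M$ be the $\Gamma$-module $\pi_n(F)$, set $M_\bQ:=M\otimes\bQ$, and let $M'$ be the complex $M\to M_\bQ$ placed in degrees $0$ and $1$. The cohomology groups of $M'$ are torsion.

\smallskip
\emph{Step 1: lifting $s_{n-1}$ over $B\Gamma$.}
Let $z\in C^{n+1}(B\Gamma,M)$ be the cocycle attached to $s_{n-1}$ by \ref{P1}. Since $\Gamma$ is finite, there is a $y\in C^n(B\Gamma,M_\bQ)$ with $dy=z$. The pair $(z,y)$ defines a class $o\in H^{n+1}(\Gamma,M')$ that lifts $[z]$. For a lift of $s_{n-1}$ over a space $T$, given by a cochain $c$ with $dc=z$, we set
\[
r(c):=[c-y]\in H^n(T,M_\bQ).
\]
If $r(c)=0$, say $c-y=dw$, then $(z,y)$ is the coboundary of $(c,w)$, so $o$ vanishes on $T$.

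By the inductive hypothesis, $\sigma_{n-1}$ is homotopic to $s_{n-1}$ away from a closed $D\subsetneq S$, which we may take to contain $Z$. A choice of homotopy turns $\sigma_n$ into a lift $c$ of $s_{n-1}$ over $S\setminus D$. We claim that $r(c)=0$ in $H^n(K,M_\bQ)$.

By the transfer, it suffices to check this over $L$. There the map to $B\Gamma$ factors through the contractible space $E\Gamma$. Choose a lift $c_0$ of $s_{n-1}$ over $E\Gamma$. It satisfies $r(c_0)=0$ and induces the trivial class in $[L,F_n]$. By assumption, $c$ also induces the trivial class. Proposition \ref{prop:free}~(b) now gives $[c-c_0]=0$ in $H^n(L,M)$, and the claim follows.

Thus $o$ vanishes over $K$. By Lemma \ref{lem:Gersten}, it vanishes over $R$, and by Lemma \ref{lem:level}~(a), it vanishes after raising the level. Then $s_{n-1}$ has a lift $c_1$ over $B\Gamma$, and $r(c_1)=0$ because $H^n(\Gamma,M_\bQ)=0$. Let $s$ be the corresponding section of $\sE_n$ and set $a:=[c-c_1]\in H^n(S\setminus D,M)$. The image of $a$ in $H^n(K,M_\bQ)$ is $r(c)-r(c_1)=0$. So, after enlarging $D$, there is an $m\ge1$ with
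\begin{equation}\label{eqn:a}
ma=0\qquad\text{and}\qquad\sigma_n=a\cdot s\quad\text{in}\quad\Sec(S\setminus D,\sF_n).
\end{equation}

\smallskip
\emph{Step 2: removing the poles of $a$.}
We apply Lemma \ref{lem:curve} to $D$ and the current level. By Lemma \ref{lem:patch}~(a), there is a class
\[
a'\in H^n(\bA^1_U\setminus\sY,M)\qquad\text{with}\qquad a'|_{\{t=1\}}=0
\]
whose boundary in $H^{n+1}_{\sY}(\bA^1_U,M)\cong H^{n+1}_{\sY}(C,M)$ equals that of $q^*a$. This $a'$ is unique: a class with zero boundary extends to $\bA^1_U$, so it is determined by its restriction to $\{t=1\}$. In particular, $ma'=0$. The class $q^*a-f^*a'$ on $C\setminus\sY$ has zero boundary, so it extends to some $b\in H^n(C,M)$. We set
\[
\beta:=\Delta^*b\in H^n(U,M).
\]

Since $q$ is smooth, $q^{-1}(Z)$ has dimension $\le d-1$. Hence there is a dense open $V\subset U$ for which $C_V$ misses $q^{-1}(Z)$, and $q^*\sigma_n$ is defined on all of $C_V$. Consider
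\[
\tau:=(-b)\cdot q^*\sigma_n\in\Sec(C_V,\sF_n)\qquad\text{and}\qquad\tau':=a'\cdot s\in\Sec(\bA^1_V\setminus\sY,\sF_n).
\]
The section $s$ comes from $B\Gamma$, so $q^*s=p^*s$. By \eqref{eqn:a}, over $C_V\setminus\sY$ we therefore have
\[
\tau=(q^*a-b)\cdot q^*s=f^*a'\cdot p^*s=f^*\tau'.
\]
Lemma \ref{lem:patch}~(b) gives $(-\beta)\cdot\sigma_n=\tau'|_{\{t=1\}}=s$ over $V$, that is,
\begin{equation}\label{eqn:beta}
\sigma_n=\beta\cdot s\quad\text{in}\quad\Sec(K,\sF_n).
\end{equation}

\smallskip
\emph{Step 3: returning to finite level.}
Since $m$ kills $a$ and $a'$, it kills $b$ over $C\setminus\sY$, and hence $\beta$ over $U\setminus D$. By Lemma \ref{lem:Gersten}, we get $m\beta=0$ in $H^n(R,M)$, so $\beta$ lifts to $H^n(R,M')$. By Lemma \ref{lem:level}~(a), after raising the level, $\beta$ comes from $H^n(\Gamma,M)$. In view of \eqref{eqn:beta}, the section $s_n:=\beta\cdot s$ satisfies \eqref{eqn:induct}.
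\end{proof}

For $\pi$-finite fibers, we obtain both injectivity and purity with no further assumptions.

\begin{thm}\label{thm:finite}
Let $\sF\to S$ be a fibration with $\pi$-finite fibers.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $\Sec(R,\sF)\to\Sec(K,\sF)$ is injective.
\item Its image contains the class of every section $\sigma$ defined away from a closed $Z\subset S$ of codimension $\ge2$.
\item If a proper $S$-scheme $X$ with a rational section admits a continuous $S$-map to $\sF$, then $\Sec(R,\sF)\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), after shrinking, we have sections $s$ and $s'$ over $S$ that are homotopic away from a closed $D\subsetneq S$. By Lemma \ref{lem:level}~(b), we may assume that the pair $(\sF,s)$ is of finite level. We apply Lemma \ref{lem:patch}~(b) with $V=U$, with $\tau:=q^*s'$, and with $\tau'$ the pullback of $s$. This gives $s'=s$ in $\Sec(U,\sF)$.

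For (b), the inclusion $S\setminus Z\hookrightarrow S$ is $3$-connected, so the section of $\sF_1$ induced by $\sigma$ extends to $S$ up to homotopy. We replace $\sF$ by the pullback of $\sF\to\sF_1$ along this extension, and so reduce to the case when the fiber $F$ is simply connected. By Lemma \ref{lem:level}~(b), we may also assume that $\sF$ is of finite level. Over a finite extension $L/K$ that trivializes $\widetilde S$, the section $\sigma$ is a class in $[L,F]$. Galois cohomology classes of positive degree with finite coefficients die in finite extensions. Thus we may enlarge $L$ to kill $e_2(\sigma),\dots,e_d(\sigma)$ in turn. Then $\sigma$ is trivial over $L$ by Theorem \ref{thm:invariants}, and Proposition \ref{prop:purity} applies.

Part (c) follows from (b) because, by the valuative criterion, a rational section of $X$ is defined away from a closed subset of codimension $\ge2$.
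\end{proof}

\begin{cor}\label{cor:RC}
Let $\widetilde S\to S$ be a torsor under a finite group $\Gamma$ and let $F$ be a smooth, projective, rationally connected $\Gamma$-variety. If $(\widetilde S\times F)/\Gamma\to S$ has a rational section $\sigma$, then it has a continuous section over a Zariski neighborhood of $x$ that is generically homotopic to $\sigma$.
\end{cor}

\begin{proof}
By properness, $\sigma$ is defined away from a closed subset of codimension $\ge2$. The compact manifold $F$ is simply connected, and over any algebraically closed extension of $\bC$ any two points of $F$ lie on a rational curve; see \cite[Chapter 4]{Deb01}. Hence there is a finite extension $L/K$ that trivializes $\widetilde S$ and over which a map $\bP^1_L\to F_L$ sends $0$ to $\sigma$ and $\infty$ to a point of $F(\bC)$. Spreading this map out and choosing a path from $0$ to $\infty$ in $\bP^1(\bC)$ shows that $\sigma$ is trivial in $[L,F]$. We conclude by Proposition \ref{prop:purity}.
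\end{proof}

Theorem \ref{thm:finite}~(a) fails without the finiteness assumption, even for a constant fibration.

\begin{eg}
Let $Y$ be the homotopy fiber of the cup product $K(\bZ,2)\times K(\bZ,2)\to K(\bZ,4)$. For a class $c\in H^2(T,\bZ)$, the elements of $[T,Y]$ that lie over $(c,0)$ form a torsor under $H^3(T,\bZ)/(c\cup H^1(T,\bZ))$. Let $S$ be the open of $\bA^5$, with coordinates $v_1,v_2,w_1,w_2,z$, on which the $v_i$, the $w_i$, and the $1-zw_i$ are invertible. Let $x$ be a point of $S$ with $z=0$, and set
\[
c:=\sum_{i=1}^2(v_i)\cup(1-zw_i),\qquad\theta:=\sum_{i=1}^2(v_i)\cup(1-zw_i)\cup(w_i).
\]
The Steinberg relation gives $\theta=-c\cup(z)$ over $K$. Thus two classes over $(c,0)$ that differ by $\theta$ agree in $[K,Y]$.

Suppose that they agree in $[R,Y]$. Every class in $H^1$ of an open of $\bA^5$ is the class of a unit, so $\theta=c\cup(u)$ for some $u\in R^\times$. Then $c\cup(uz)=0$ over $K$. Logarithmic forms inject into cohomology \cite[corollaire 3.2.13]{Del71}, so $\omega\wedge d\log(uz)=0$, where $\omega:=\sum_i d\log v_i\wedge d\log(1-zw_i)$. Since $\omega\wedge\omega\neq0$, this forces $uz$ to be constant. That is impossible, because $uz$ is nonzero and vanishes at $x$.
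\end{eg}

\end{document}
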